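\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Harmonic oscillators subject to a time and position\\
dependent force: a sharp comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A force that depends only on time can be removed from a quantum harmonic
oscillator by a canonical transformation. We consider forces that also depend on
position. If the force is monotone, which means that the Hessian of the total
potential does not exceed that of the oscillator, a transformation of the same
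kind gives a sharp comparison: the Gaussian smoothing of a convex observable
(radial, in dimension greater than one) has an expectation which is subharmonic
in the smoothing parameter and the phase of the oscillator. Equality holds only
for Gaussian packets under a uniform force. It follows that no such force can
keep any state more localized than the ground state on time average. We also
obtain an optimal bound on the tails of a wave packet between two times, and
Hardy's uncertainty principle with the sharp constant for unbounded, anharmonic,
time dependent potentials.
\end{abstract}

\section{Introduction and Preliminaries}

A change of coordinates that fails to remove a perturbation can still be useful
if what it leaves behind has a sign. Gzyl \cite{Gz} treats the oscillator driven
by a uniform force $k(t)$. He passes to a frame that follows a classical
trajectory and represents this canonical transformation by a unitary operator.
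The force disappears, so the position density is a translate of that of an
unforced oscillator. Our aim is to find what replaces this identity when the
force $k(x,t)$ depends on the position. The force may be large, nonlinear in $x$
and merely integrable in $t$. The main assumption is that it is monotone in $x$.
By a choice of the reference frequency, this covers every potential with bounded
Hessian, for example a trap with a moving optical lattice.

The replacement is a subharmonicity principle, Theorem \ref{T1}, in which the
uniformly forced oscillator is the equality case. On the line, monotonicity is
also necessary for it. The principle and its logarithmic version have three
consequences. The time average of a convex measure of spread is at least its
ground state value, up to an explicit error that depends on neither the force nor
the state (Theorem \ref{T2}). Gaussian bounds on the Laplace transform of the
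density at two times propagate to all intermediate times, with the optimal width
and the same constant (Theorem \ref{T3}). Finally, Hardy's uncertainty principle
holds with the constant of the unforced oscillator; for this a one-sided
condition on the force at infinity is enough (Theorem \ref{T4}).

The exact theory has a long history. The uniformly forced oscillator was solved
by Husimi \cite{Hu} and Kerner \cite{Ke}. A variable frequency is handled with
the Ermakov--Pinney equation and a time dependent dilation \cite{Pi,LR,Ni}. These
changes of variables remove only quadratic potentials; see \cite[Section 2]{CF}.
For other potentials, comparisons between ground states and Gaussians go back to
Brascamp and Lieb \cite{BL}. See \cite{Ha} for general convex observables of
log-concave perturbations of a Gaussian, and \cite{WJWC} for recent comparisons
of eigenstates. These are static results. Convexity along the Ornstein--Uhlenbeck
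semigroup, which appears below, is also a tool for Gaussian correlation
inequalities \cite{BC}. On the dynamical side, Escauriaza, Kenig, Ponce and Vega
\cite{EKPV} proved the sharp Hardy principle and the optimal intermediate decay
rate for classes of bounded potentials. We take from them the idea of using
logarithmic convexity of weighted norms. Cassano and Fanelli \cite{CF} carried
the Hardy principle over to bounded perturbations of a uniform force or of an
oscillator with $\omega T<\pi/2$, and \cite{CGM} is a recent treatment of
quadratic evolutions. The perturbations considered here are neither bounded nor
quadratic.

The rest of this section fixes the assumptions and recalls the virial identity.
Section 2 describes the canonical transformations, which are not new. In Section
3 we quantize them and prove the four theorems. Section 4 discusses the
hypotheses.

\subsection{The Hamiltonian and its finite energy states}

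We take $\hbar=m=1$, $x\in\R^d$, $0\le t\le T$, and
\begin{equation}\label{H}
H=\tfrac12|p|^2+V(x,t),\qquad V(x,t)=\tfrac12q(t)|x|^2-U(x,t),\qquad k=\nabla U .
\end{equation}
The squared frequency $q$ is continuous and may have either sign. The function
$U$ is real, measurable and $C^1$ in $x$. We always assume that $U(0,t)=0$ and
\begin{equation}\label{growth}
|k(x,t)|\le\kappa(t)(1+|x|),\qquad \kappa\in L^1(0,T).
\end{equation}
By Carath\'eodory's theorem, classical trajectories, that is, solutions
$c\in W^{2,1}(0,T)$ of $\ddot c+qc=k(c,t)$, exist for all initial data. The force
is \emph{uniform} if it is independent of $x$ for almost every $t$. It is
\emph{monotone} if
\begin{equation}\label{mono}
\big(k(x,t)-k(x',t)\big)\cdot(x-x')\ge0\qquad\text{for all }x,x',t ,
\end{equation}
which is the same as $D^2V\le q(t)I$.

Let $\Sigma$ be the space with norm
$\|\psi\|_\Sigma^2=\|\psi\|_2^2+\|x\psi\|_2^2+\|\nabla\psi\|_2^2$. A
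\emph{solution} always means a distributional solution in $C([0,T];\Sigma)$, and
nonzero solutions are normalized in $L^2$. We write
$D^2f[\xi]=\sum_{j,l}\partial_j\partial_lf\,\xi_j\bar\xi_l$. The next lemma is
standard for smooth potentials. We include the proof because ours are rough.

\begin{lemma}\label{L1}
Let $a>0$ and let $V$ be as above. The equation
$i\partial_t\psi=-a\Delta\psi+V\psi$ has a unique solution for each datum in
$\Sigma$, and $\|\psi\|_2$ is conserved. If $f$ is real and smooth, with bounded
derivatives of orders one to four, then $N(t)=\int f|\psi|^2$ belongs to
$W^{2,1}(0,T)$ and
\begin{align}
\dot N&=2a\int\nabla f\cdot\im(\bar\psi\nabla\psi),\label{vir1}\\
\ddot N&=a^2\int\big(4D^2f[\nabla\psi]-\Delta^2f\,|\psi|^2\big)
-2a\int\nabla V\cdot\nabla f\,|\psi|^2 .\label{vir2}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(\R^d)$ equal $1$ near the origin and put
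$V_j=\chi_0(x/j)V$. Multiplication by $V_j$ is bounded on $\Sigma$ with norm in
$L^1(0,T)$, so Duhamel's formula gives solutions $\psi_j$. They satisfy
\[
\frac{d}{dt}\|\psi_j\|_\Sigma^2=\int(4ax-2\nabla V_j)\cdot\im(\bar\psi_j\nabla\psi_j).
\]
As $|\nabla V_j|\le C(1+\kappa)(1+|x|)$ uniformly in $j$, we get
\begin{equation}\label{gron}
\|\psi_j(t)\|_\Sigma\le\|\psi_j(t')\|_\Sigma\exp\Big|C\int_{t'}^t(1+\kappa)\Big| .
\end{equation}
The $\psi_j$ are equicontinuous in $\Sigma^*$, and $\Sigma$ is compactly embedded
in $L^2$. Hence a subsequence converges in $C([0,T];L^2)$ to a function
$\psi\in L^\infty(0,T;\Sigma)$ that solves the equation. Any such function has
$\partial_t\psi\in L^1(0,T;\Sigma^*)$, and pairing the equation with $\psi$ shows
that $\|\psi\|_2$ is constant. This gives uniqueness. Since the construction can
start at any time, \eqref{gron} holds for $\psi$. So $\|\psi(t)\|_\Sigma$ is
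continuous, and the weak continuity of $\psi$ in $\Sigma$ is strong.

Now mollify $\psi$ in $x$. The result $\varphi$ solves
$i\partial_t\varphi=-a\Delta\varphi+g$, where $g$ is the mollification of $V\psi$,
and therefore
\begin{align*}
\partial_t|\varphi|^2&=-2a\operatorname{div}\im(\bar\varphi\nabla\varphi)+2\im(\bar\varphi g),\\
\partial_t\im(\bar\varphi\,\partial_j\varphi)&=\tfrac a2\partial_j\Delta|\varphi|^2
-2a\sum_l\partial_l\re(\partial_j\bar\varphi\,\partial_l\varphi)
+\re(\bar g\,\partial_j\varphi-\bar\varphi\,\partial_jg).
\end{align*}
For $f\in C_c^\infty$, test these against $f$ and $\nabla f$. The mollifier can be
removed because $V\psi\in L^1(0,T;H^1_{\rm loc})$, and \eqref{vir1}--\eqref{vir2}
follow. For general $f$, use $\chi_0(x/j)f$ and dominated convergence.
\end{proof}

\section{The canonical transformations}

A \emph{frame} consists of a center $c\in W^{2,1}(0,T;\R^d)$ and a width
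$\sigma>0$ satisfying
\begin{equation}\label{erm}
\ddot\sigma+q\sigma=\frac{\varepsilon}{4\sigma^3}.
\end{equation}
We take $\varepsilon=1$, which is the Ermakov--Pinney equation, except in the
proof of Lemma \ref{L2}, where $\varepsilon=0$. The phase of the frame and the
force that drives its center are
\[
\theta(t)=\int_0^t\frac{dt'}{2\sigma(t')^2},\qquad \Theta=\theta(T),\qquad
\bar k=\ddot c+qc .
\]
The solutions of \eqref{erm} with $\varepsilon=1$ are the moduli of the complex
solutions of $\ddot\zeta+q\zeta=0$ with $\im(\bar\zeta\dot\zeta)=\frac12$, and
$\theta$ is the increment of $\arg\zeta$. In particular they exist on $[0,T]$ for
all initial data. If $q=\omega^2$ is constant we may take
$\sigma=(2\omega)^{-1/2}$, and then $\theta=\omega t$.

Consider the generating function
\begin{equation}\label{gen}
F(x,\eta,t)=\eta\cdot\frac{x-c}{\sigma}+S(x,t),\qquad
S=\dot c\cdot(x-c)+\frac{\dot\sigma}{2\sigma}|x-c|^2+G(t),
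\end{equation}
where $\dot G=\frac12|\dot c|^2-V(c,t)$. It is the generating function of
\cite{Gz} combined with a dilation. The new position is
$y=\partial_\eta F=(x-c)/\sigma$, and $p=\partial_xF=\eta/\sigma+\nabla S$. The
terms of $H+\partial_tF$ that are linear in $\eta$ cancel, and
\[
\partial_tS+\tfrac12|\nabla S|^2=\ddot c\cdot(x-c)+\frac{\ddot\sigma}{2\sigma}|x-c|^2-V(c,t).
\]
Using \eqref{erm} we obtain
\begin{equation}\label{K}
H+\partial_tF=\frac1{2\sigma^2}\Big(|\eta|^2+\frac\varepsilon4|y|^2-W(y,\theta)\Big),
\end{equation}
where $W(0,\theta)=0$ and
\begin{equation}\label{W}
\nabla W(y,\theta(t))=2\sigma^3\big(k(c+\sigma y,t)-\bar k(t)\big).
\end{equation}
So $W$ vanishes when the force is uniform and $c$ is a classical trajectory. When
the force is monotone and $c$ is a classical trajectory, we have
$y\cdot\nabla W\ge0$.

We shall also need frames with prescribed widths at both ends. Let $v$ solve
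$\ddot v+qv=0$ with $v(0)=0$, $\dot v(0)=1$, and suppose that there is no
conjugate point:
\begin{equation}\label{nc}
v>0\ \text{ on }(0,T];\qquad\text{we then write } b=v(T).
\end{equation}
For $q=\omega^2$ this means $\omega T<\pi$, and $b=\sin(\omega T)/\omega$. Put
$v_1=v/b$, and let $v_0$ be the solution with $v_0(0)=1$, $v_0(T)=0$. Then
$v_0\dot v_1-\dot v_0v_1=1/b$. Thus $v_0/v_1$ decreases and $v_0>0$ on $[0,T)$.
Given $\alpha,\beta>0$ with $2\alpha\beta\ge b$, define $\Theta\in(0,\pi/2]$ by
$\sin\Theta=b/(2\alpha\beta)$. The solution
$\zeta=\alpha v_0+\beta e^{i\Theta}v_1$ has $\im(\bar\zeta\dot\zeta)=\frac12$, and
its argument runs from $0$ to $\Theta$. Hence
\begin{equation}\label{sab}
\sigma_{\alpha,\beta}=\Big(\alpha^2v_0^2+\beta^2v_1^2
+v_0v_1\sqrt{4\alpha^2\beta^2-b^2}\Big)^{1/2}
\end{equation}
solves \eqref{erm}, takes the values $\alpha$ and $\beta$ at the ends, and has
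total phase $\Theta$. We have $\Theta=\pi/2$ exactly when $2\alpha\beta=b$.

\section{Quantization of the transformations and comparison with the unforced
oscillator}

As in \cite{Gz}, we let the kernel $e^{iF}$ act on the momentum representation.
This gives the unitary map
\begin{equation}\label{unit}
\psi(x,t)=(2\pi\sigma)^{-d/2}\int e^{iF(x,\eta,t)}\hat\phi(\eta,\theta)\,d\eta
=\sigma^{-d/2}e^{iS(x,t)}\phi\Big(\frac{x-c}{\sigma},\theta(t)\Big),
\end{equation}
which preserves $\Sigma$. When \eqref{unit} is substituted in
$i\partial_t\psi=H\psi$, the first order terms cancel as they did in \eqref{K},
and the time derivative of $\sigma^{-d/2}$ cancels the term containing
$\Delta S$. The result is
\begin{equation}\label{phi}
i\partial_\theta\phi=-\Delta\phi+\frac\varepsilon4|y|^2\phi-W\phi ,
\end{equation}
to which Lemma \ref{L1} applies with $a=1$. The case $W=0$ contains the theorem
of \cite{Gz}. We call $\psi$ the \emph{Gaussian packet} of the frame if at every
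time $\phi$ is a multiple of $e^{-|y|^2/4}$. Its density is then normal, with mean
$c$ and covariance $\sigma^2I$.

Write $\langle f\rangle_\theta=\int f(y)|\phi(y,\theta)|^2dy$, and introduce the
annihilation operator and the Ornstein--Uhlenbeck generator
\[
A=2\nabla+y,\qquad L=\Delta-y\cdot\nabla .
\]
For $f$ as in Lemma \ref{L1}, expanding the square and integrating the cross term
by parts gives
\[
\int D^2f[A\phi]=4\int D^2f[\nabla\phi]
+\big\langle D^2f[y]-2y\cdot\nabla\Delta f-2\Delta f\big\rangle_\theta .
\]
On the other hand,
\[
L^2f=\Delta^2f+y\cdot\nabla f+D^2f[y]-2y\cdot\nabla\Delta f-2\Delta f .
\]
Comparing these with \eqref{vir2} for the equation \eqref{phi} with
$\varepsilon=1$, we find
\begin{equation}\label{key}
\frac{d^2}{d\theta^2}\langle f\rangle_\theta+\langle L^2f\rangle_\theta
=\int D^2f[A\phi]\,dy+2\langle\nabla W\cdot\nabla f\rangle_\theta .
\end{equation}
All the theorems below come from this identity. Along the semigroup generated by
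$L$, its left side is a two dimensional Laplacian.

\subsection{Convex observables evolve subharmonically}

Let $Z$ be a standard normal vector in $\R^d$. The semigroup generated by $L$ is
\[
P_sw(y)=\EE\,w\big(e^{-s}y+\sqrt{1-e^{-2s}}\,Z\big).
\]
We consider a solution $\psi$ and a convex function $w$ in either of two
situations:
\begin{itemize}
\item[(a)] $d=1$, the center is the mean position $c(t)=\int x|\psi|^2dx$, and $w$
is any convex function;
\item[(b)] $d\ge1$, the center is any classical trajectory, and $w$ is convex and
radial.
\end{itemize}
In case (a), Lemma \ref{L1} with $f=x$ shows that $c\in W^{2,1}$ and
$\bar k=\int k|\psi|^2dx$.

\begin{theorem}\label{T1}
Let the force be monotone, and let $\sigma$ be any solution of the
Ermakov--Pinney equation. In case (a) or (b), with $w$ Lipschitz, the function
\[
u(s,\theta)=\langle P_sw\rangle_\theta
\]
is subharmonic in the half strip $s>0$, $0<\theta<\Theta$. If $w$ is not affine,
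$u$ is harmonic there if and only if the force is uniform and $\psi$ is the
Gaussian packet of the frame.
\end{theorem}

\begin{proof}
The function $u$ is continuous on the closed half strip. For $s>0$, the function
$f=P_sw$ is smooth and convex, and its derivatives of positive order are bounded,
locally uniformly in $s$. Since $\partial_s^2P_sw=L^2P_sw$, identity \eqref{key}
reads
\begin{equation}\label{lap}
u_{ss}+u_{\theta\theta}=\int D^2f[A\phi]\,dy+2\langle\nabla W\cdot\nabla f\rangle_\theta .
\end{equation}
The first term is nonnegative. In case (a), \eqref{W} gives
$\langle W'\rangle_\theta=0$, so the second term equals
\begin{equation}\label{cheb}
\iint\big(W'(y)-W'(y')\big)\big(f'(y)-f'(y')\big)|\phi(y)|^2|\phi(y')|^2\,dy\,dy' .
\end{equation}
This is nonnegative because $W'$ and $f'$ are nondecreasing. In case (b), $f$ is
radial, so $\nabla f(y)$ is a nonnegative multiple of $y$, while
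$y\cdot\nabla W\ge0$. Thus $u$ is subharmonic.

Suppose that $w$ is not affine. For each unit vector $n$, the positive measure
$\partial_n^2w$ is then nonzero; in case (b) this follows from rotation
invariance. As $\partial_n^2f$ is a Gaussian average of this measure, $D^2f$ is
positive definite everywhere. If $u$ is harmonic, both terms in \eqref{lap} vanish
almost everywhere. The first gives $A\phi=0$, so $\psi$ is the Gaussian packet and
$|\phi|>0$. The second gives, for almost every $\theta$, that $W'$ is constant in
case (a), and that $y\cdot\nabla W=0$, hence $W=0$, in case (b). By \eqref{W} the
force is uniform. Conversely, for the Gaussian packet $u$ is the constant
$\EE w(Z)$.
\end{proof}

On the line the conclusion characterizes monotone forces.

\begin{proposition}
Let $d=1$, let $k$ be continuous and $\kappa$ bounded, and fix a convex Lipschitz
$w$ that is not affine. If the function $u$ of case (a) is subharmonic for every
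solution $\psi$ and every width $\sigma$, then $k$ is monotone.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$, $c_0\in\R$ and $\sigma_0>0$. Choose $\sigma(t_0)=\sigma_0$ and
$\dot\sigma(t_0)=0$. Let $\psi(t_0)$ be the square root of the normal density with
mean $c_0$ and variance $\sigma_0^2$. Then $A\phi=0$ at time $t_0$. The right side
of \eqref{lap} is now continuous, so it is nonnegative at $t_0$ with $f=P_1w$. Put
\[
K(y)=\EE\big[(f'(Z)-\EE f'(Z))\,\mathbf 1_{Z>y}\big].
\]
This is a positive function with Gaussian decay, and the inequality just obtained
says that $-\int k(c_0+\sigma_0y,t_0)K'(y)\,dy\ge0$. Therefore
$c_0\mapsto\int k(c_0+\sigma_0y,t_0)K(y)\,dy$ is nondecreasing. Now let
$\sigma_0\to0$.
\end{proof}

\subsection{Time averages dominate the ground state}

At $s=0$ the function $u$ is the expectation of $w$ in the state $\phi$. As
$s\to\infty$ it tends to the ground state value $\EE w(Z)$. Subharmonicity lets us
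compare the two.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, let $\ell$ be the Lipschitz constant of
$w$. Then
\begin{equation}\label{avg}
\int_0^\Theta\langle w\rangle_\theta\,d\theta\ \ge\ \Theta\,\EE w(Z)-2\pi\ell\sqrt d .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $w(0)=0$. Put $m(\theta)=\langle w\rangle_\theta$, $m_0=\EE w(Z)$,
$\Lambda=\ell\sqrt d$ and $r=e^{-s}$. We have $u(s,\theta)\ge P_sw(0)$. This is
Jensen's inequality in case (a), and in case (b) it holds because $P_sw$ is
smallest at the origin. In particular $m\ge0$. Also $0\le m_0\le\Lambda$, and
$P_sw(0)\ge m_0-\Lambda r$. For an upper bound write
\[
ry+\sqrt{1-r^2}\,Z=ry+(1-r)Z+\big(\sqrt{1-r^2}-1+r\big)Z .
\]
The last coefficient lies in $[0,r]$, so convexity gives
$u\le rm+(1-r)m_0+\Lambda r$. Altogether,
\begin{equation}\label{two}
-\Lambda e^{-s}\le u(s,\theta)-m_0\le(m(\theta)+\Lambda)e^{-s}.
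\end{equation}

If $\Theta<2\pi$, \eqref{avg} follows from $m\ge0$ and $m_0\le\Lambda$. Otherwise
let $\chi$ equal $\sin^2(\theta/2)$ on $[0,\pi]$, $1$ on $[\pi,\Theta-\pi]$, and
$\sin^2((\Theta-\theta)/2)$ on $[\Theta-\pi,\Theta]$. Then $\chi\in W^{2,\infty}$,
both $\chi$ and $\chi'$ vanish at the ends, and
\[
\int\chi=\Theta-\pi,\qquad\int|\chi''|=2,\qquad\chi+(\chi'')_+\le1 .
\]
Set $g(s)=\int\chi\,(u-m_0)\,d\theta$ and
$B=\int(\chi'')_+m\,d\theta+2\Lambda$. By Theorem \ref{T1} and \eqref{two},
\[
g''(s)\ge-\int\chi''(u-m_0)\,d\theta\ge-Be^{-s}.
\]
So $g+Be^{-s}$ is convex. By \eqref{two} it tends to zero at infinity, and hence
it is nonnegative. At $s=0$ this gives
\[
\int m\ge\int\big(\chi+(\chi'')_+\big)m\ge(\Theta-\pi)m_0-2\Lambda
\ge\Theta m_0-(\pi+2)\Lambda .\qedhere
\]
\end{proof}

\begin{corollary}\label{C1}
Let $q=\omega^2$ with $\omega>0$. Let the force be monotone and defined for all
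$t\ge0$, with $\kappa$ locally integrable. In case (a) or (b), with any finite
convex $w$,
\begin{equation}\label{long}
\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int w\big(x-c(t)\big)|\psi(x,t)|^2\,dx\,dt
\ \ge\ \Big(\frac\omega\pi\Big)^{d/2}\int w(x)e^{-\omega|x|^2}dx .
\end{equation}
In particular, if $V$ is independent of time, then $\int w(x-c)|\psi|^2dx$ is at
least the right side of \eqref{long} for every eigenfunction $\psi\in\Sigma$. Here
$c$ is the mean position in case (a) and any critical point of $V$ in case (b).
\end{corollary}

\begin{proof}
For Lipschitz $w$, apply \eqref{avg} to $w(\sigma\,\cdot)$ with
$\sigma=(2\omega)^{-1/2}$ and $\Theta=\omega T$. A general $w$ is the increasing
limit of the functions $\inf_{x'}\{w(x')+j|x-x'|\}$. For large $j$ these are convex
and Lipschitz, and they are radial if $w$ is.
\end{proof}

Gaussian packets under a uniform force give equality in \eqref{long} for every
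$w$ at once. Note that the statement on eigenfunctions includes all excited
states, whose densities have zeros.

\subsection{Exponential observables}

From here on we assume \eqref{nc}. Let $\oint\cdots dn$ denote the mean over the
unit sphere, which for $d=1$ is the set $\{\pm1\}$. Put
\begin{equation}\label{M}
M(\lambda,t)=\oint\!\int e^{\lambda n\cdot(x-c(t))}|\psi(x,t)|^2\,dx\,dn\ \ge1,
\qquad\lambda\ge0 .
\end{equation}
Restricting $n$ to the cap $n\cdot y\ge|y|/2$, we see that for some $c_d>0$ and
all $\xi\in\mathbb C^d$,
\begin{equation}\label{cap}
\oint e^{\lambda n\cdot y}dn\ge c_de^{\lambda|y|/2},\qquad
\oint e^{\lambda n\cdot y}|n\cdot\xi|^2dn\ge c_de^{\lambda|y|/2}|\xi|^2 .
\end{equation}

In this subsection monotonicity is replaced by a weaker condition: for some
$R\ge0$ and almost every $t$,
\begin{equation}\label{rep}
\big(k(x,t)-\bar k(t)\big)\cdot\big(x-c(t)\big)\ge0
\qquad\text{whenever }|x-c(t)|\ge R .
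\end{equation}
In a given frame, put $R_1=R/\min\sigma$ and
$\kappa_1(\theta)=2\sup_{|y|<R_1}|\nabla W|$, with $\kappa_1=0$ if $R=0$. Then
$\kappa_1\in L^1(0,\Theta)$, and for smooth radial convex $f$,
\begin{equation}\label{force}
2\langle\nabla W\cdot\nabla f\rangle_\theta\ge
-\kappa_1(\theta)\int_{|y|<R_1}|\nabla f|\,|\phi|^2dy .
\end{equation}
Before using exponential weights in \eqref{key} we must know that the integrals
are finite at intermediate times.

\begin{lemma}\label{L2}
Assume \eqref{nc} and \eqref{rep}, and suppose that
$\log M(\lambda,t)\le C(1+\lambda^2)$ for $t=0$ and $t=T$. Then the same bound
holds on all of $[0,T]$, with a larger $C$. Moreover, for every $\lambda$ and
every compact $J\subset(0,T)$,
\[
\int_J\int e^{\lambda|x|}|\nabla\psi|^2\,dx\,dt<\infty .
\]
\end{lemma}

\begin{proof}
Use the frame with $\varepsilon=0$ and $\sigma=v_0+v_1$, so that
$\sigma(0)=\sigma(T)=1$. For $\lambda>0$ and $0<\delta\le1$ define
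\[
g(\tau)=\lambda^2e^{\lambda\tau-\delta\tau^2/2},\qquad
h(\tau)=\int_{-\infty}^\tau(\tau-\tau')g(\tau')\,d\tau',\qquad
f(y)=\oint h(n\cdot y)\,dn .
\]
The function $f$ is radial and convex, and Lemma \ref{L1} applies to it. We have
$0\le h'\le\lambda e^{\lambda\tau}$, and $h$ increases to $e^{\lambda\tau}$ as
$\delta\downarrow0$. If $\tau\le1$, then $g\le\lambda^2e^\lambda$. If $\tau\ge1$,
then $g\ge e^{-\lambda}g(\tau)$ on $[\tau-1,\tau]$, so
$g(\tau)\le2e^\lambda h(\tau)$. Thus $g\le C_\lambda(h+1)$, with $C_\lambda$
independent of $\delta$.

Let $N(\theta)=\langle f\rangle_\theta$. By \eqref{vir2} and \eqref{force}, with
$g$ evaluated at $n\cdot y$,
\begin{equation}\label{N}
N''\ge\oint\!\int\big(4g|\partial_n\phi|^2-g''|\phi|^2\big)\,dy\,dn
-\kappa_1\lambda e^{\lambda R_1}.
\end{equation}
An integration by parts shows that the inner integral equals
\[
\int g\,\Big|2\partial_n\phi+\frac{g'}g\phi\Big|^2dy+\int g\,(\log g)''|\phi|^2dy ,
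\]
and $(\log g)''=-\delta$. Hence
$N''\ge-\delta C_\lambda(N+1)-\kappa_1\lambda e^{\lambda R_1}$. The Dirichlet Green
function of $(0,\Theta)$ is at most $\Theta$, so
\[
\max N\le\max\{M(\lambda,0),M(\lambda,T)\}+\delta\Theta^2C_\lambda(\max N+1)
+\Theta\|\kappa_1\|_1\lambda e^{\lambda R_1}.
\]
Since $\max N$ is finite, the middle term can be absorbed when $\delta$ is small.
Monotone convergence as $\delta\downarrow0$ gives
\[
M\big(\lambda/\sigma(t),t\big)\le\max\{M(\lambda,0),M(\lambda,T)\}
+\Theta\|\kappa_1\|_1\lambda e^{\lambda R_1},
\]
which proves the first claim. By \eqref{cap}, every exponential moment of
$|\phi|^2$ is bounded on $[0,\Theta]$.

Next multiply \eqref{N} by $\theta(\Theta-\theta)$ and integrate. The left side
becomes $\Theta(N(0)+N(\Theta))-2\int N$, which is bounded uniformly in $\delta$.
So is the term with $g''$, because $|g''|\le C_\lambda'e^{2\lambda|y|}$. Letting
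$\delta\downarrow0$ we get
\[
\int_0^\Theta\theta(\Theta-\theta)\oint\!\int
e^{\lambda n\cdot y}|\partial_n\phi|^2\,dy\,dn\,d\theta<\infty .
\]
As $\lambda$ is arbitrary, \eqref{cap} and \eqref{unit} give the second claim.
\end{proof}

For exponential observables, Theorem \ref{T1} holds in a logarithmic form.

\begin{proposition}\label{P2}
Under the hypotheses of Lemma \ref{L2}, let $\sigma$ be one of the widths
\eqref{sab}, and define
\[
\Gamma\big(re^{i\theta(t)}\big)=\log M\big(r/\sigma(t),t\big)-\frac{r^2}2+r\mu(\theta(t)),
\qquad\mu(\theta)=\int_0^\theta\sin(\theta-\tau)\kappa_1(\tau)\,d\tau .
\]
Then $\Gamma$ is continuous on the closed sector $0\le\arg z\le\Theta$ and
subharmonic in its interior. If $R=0$ and $\Gamma$ is harmonic, then the force is
uniform and $\psi$ is the Gaussian packet of the frame.
\end{proposition}

\begin{proof}
Put $g=e^{rn\cdot y-r^2/2}$, $f_r=\oint g\,dn$ and
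$E(r,\theta)=\langle f_r\rangle_\theta$, so that $\Gamma=\log E+r\mu$. By Lemma
\ref{L2}, the functions $E$, $E_r$ and $E_{rr}$ are continuous up to the boundary.
The same lemma allows us to apply \eqref{vir1} and \eqref{key} to $\chi_0(y/j)f_r$
and let $j\to\infty$. So $E(r,\cdot)\in W^{2,1}_{\rm loc}(0,\Theta)$, locally
uniformly in $r$, and the distributional Laplacian of $\log E$ is given by the
chain rule.

Since $Lg=-r\partial_rg$, the left side of \eqref{key} is
$E_{\theta\theta}+(r\partial_r)^2E=r^2\Delta_zE$. Therefore
\[
\Delta_zE=Q+\frac2{r^2}\langle\nabla W\cdot\nabla f_r\rangle_\theta,\qquad
Q=\oint\!\int g\,|n\cdot A\phi|^2\,dy\,dn .
\]
An integration by parts for the real part, and \eqref{vir1} for the imaginary
part, give
\[
\oint\!\int g\,\bar\phi\;n\cdot A\phi\,dy\,dn=E_r+\frac irE_\theta .
\]
Hence $|\nabla_zE|^2\le EQ$ by the Cauchy--Schwarz inequality. Using
\eqref{force} and $|\nabla f_r|\le rf_r$, we obtain
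\begin{equation}\label{loglap}
\Delta_z\log E=\frac{EQ-|\nabla_zE|^2}{E^2}
+\frac{2\langle\nabla W\cdot\nabla f_r\rangle_\theta}{r^2E}\ \ge\ -\frac{\kappa_1}r .
\end{equation}
As $\Delta_z(r\mu)=(\mu''+\mu)/r=\kappa_1/r$, the function $\Gamma$ is subharmonic.

If $R=0$ and $\Gamma$ is harmonic, both terms in the middle of \eqref{loglap}
vanish almost everywhere. Equality in the Cauchy--Schwarz inequality means that
$n\cdot A\phi=\gamma\phi$ with $\gamma$ independent of $n$ and $y$. Replacing $n$
by $-n$ shows that $\gamma=0$, so $A\phi=0$. The second term then gives
$y\cdot\nabla W=0$, and so $W=0$.
\end{proof}

\subsection{Localization at two times}

We use the Phragm\'en--Lindel\"of principle in the following classical form; see
\cite[Section 2.3]{Ra}. If $\Gamma$ is continuous on a closed sector of opening
$\Theta$, is subharmonic inside, and satisfies
$\max(\Gamma,0)=o(|z|^{\pi/\Theta})$ at infinity, then $\Gamma$ is bounded above
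by its supremum on the two sides.

\begin{theorem}\label{T3}
Assume \eqref{nc}. Let the force be monotone, let $c$ be a classical trajectory,
and let $\alpha,\beta>0$ satisfy $2\alpha\beta\ge b$. If
\[
M(\lambda,0)\le Be^{\alpha^2\lambda^2/2}\quad\text{and}\quad
M(\lambda,T)\le Be^{\beta^2\lambda^2/2}\qquad\text{for all }\lambda\ge0,
\]
then, with the same constant $B$ and the width \eqref{sab},
\begin{equation}\label{interp}
M(\lambda,t)\le Be^{\sigma_{\alpha,\beta}(t)^2\lambda^2/2}
\qquad\text{for all }\lambda\ge0,\ 0\le t\le T .
\end{equation}
Equality holds at some $\lambda>0$, $0<t<T$ if and only if $B=1$, the force is
uniform, and $\psi$ is the Gaussian packet with center $c$ and width
$\sigma_{\alpha,\beta}$.
\end{theorem}

\begin{proof}
Condition \eqref{rep} holds with $R=0$, so $\mu=0$. In the frame with width
$\sigma_{\alpha,\beta}$, the hypothesis says that $\Gamma\le\log B$ on the sides
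of the sector. Lemma \ref{L2} gives $\Gamma\le C(1+|z|^2)$ inside. If
$2\alpha\beta>b$, then $\Theta<\pi/2$, so $\Gamma\le\log B$ everywhere. This is
\eqref{interp}. If $2\alpha\beta=b$, apply the result with $\alpha'>\alpha$ and let
$\alpha'\downarrow\alpha$.

Equality at an interior point makes $\Gamma$ constant by the maximum principle.
Then $\log B=\Gamma(0)=0$, and Proposition \ref{P2} identifies the force and the
state. Conversely, the Gaussian packet has $M=e^{\sigma^2\lambda^2/2}$.
\end{proof}

If $2\alpha\beta<b$, there is no frame with end widths $\alpha$ and $\beta$. The
last theorem shows that no state is that well localized either.

\begin{theorem}\label{T4}
Assume \eqref{nc}. Suppose that the force is monotone, or that
\begin{equation}\label{asym}
\liminf_{|x|\to\infty}\ \inf_{0\le t\le T}\frac{x\cdot k(x,t)}{|x|^2}\ge0 .
\end{equation}
If $\alpha,\beta>0$ and a solution satisfies
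\[
e^{|x|^2/4\alpha^2}\psi(\cdot,0)\in L^2,\qquad
e^{|x|^2/4\beta^2}\psi(\cdot,T)\in L^2,\qquad 2\alpha\beta<b,
\]
then $\psi=0$. The threshold $b$ cannot be increased.
\end{theorem}

\begin{proof}
We first arrange \eqref{rep}. For a monotone force, let $c$ be a classical
trajectory. Under \eqref{asym}, replace $q$ by $q+\rho$ and $k$ by $k+\rho x$,
which does not change $V$. For small $\rho>0$, both \eqref{nc} and
$2\alpha\beta<b$ persist, and \eqref{rep} holds with $c=0$ and some $R$.

Suppose that $\psi\ne0$. From
$\lambda n\cdot x\le|x|^2/2\alpha^2+\alpha^2\lambda^2/2$ we get
\[
\log M(\lambda,0)\le\tfrac12\alpha^2\lambda^2+C(1+\lambda),
\]
and likewise at time $T$ with $\beta$. Let $\nu_0=(b/2\alpha\beta)^{1/2}>1$. For
$\nu\ge\nu_0$ put $\sigma_\nu=\sigma_{\nu\alpha,\nu\beta}$, and let $\Gamma_\nu$ be
the corresponding function of Proposition \ref{P2}. On the sides of its sector,
\begin{equation}\label{sides}
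\Gamma_\nu(z)\le C_\nu-\tfrac14(1-\nu^{-2})|z|^2 .
\end{equation}
If $\nu>\nu_0$, the opening is less than $\pi/2$. By Lemma \ref{L2} and the
Phragm\'en--Lindel\"of principle, $\Gamma_\nu$ is then bounded above, so that
\[
\log M(\lambda,t)\le\tfrac12\sigma_\nu(t)^2\lambda^2+C_\nu'(1+\lambda).
\]
Since $\sigma_\nu\to\sigma_{\nu_0}$ uniformly as $\nu\downarrow\nu_0$, it follows
that $\max(\Gamma_{\nu_0},0)=o(|z|^2)$ in the quadrant on which $\Gamma_{\nu_0}$ is
defined.

Let $h_j$ be the bounded harmonic function in that quadrant with boundary values
$\min(|z|^2,j)$. By \eqref{sides} and a second use of the principle,
\[
\Gamma_{\nu_0}+\tfrac14(1-\nu_0^{-2})h_j\le C_{\nu_0}\qquad\text{for every }j .
\]
But the map $z\mapsto z^2$ and Poisson's formula give
\[
h_j(e^{i\pi/4})=\frac1\pi\int_\R\frac{\min(|\tau|,j)}{1+\tau^2}\,d\tau\to\infty .
\]
So $\Gamma_{\nu_0}(e^{i\pi/4})=-\infty$, which contradicts $M\ge1$.

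Finally, if $2\alpha\beta>b$, choose $\alpha'<\alpha$ and $\beta'<\beta$ with
$2\alpha'\beta'\ge b$. For $k=0$, the Gaussian packet with center $0$ and width
$\sigma_{\alpha',\beta'}$ satisfies both decay conditions.
\end{proof}

For example, Theorem \ref{T4} applies to
$V=\frac12\omega^2|x|^2+a(t)|x|^{3/2}$, where $a$ is any bounded measurable real
function. The threshold is $2\alpha\beta<\sin(\omega T)/\omega$ for all
$\omega T<\pi$, whatever the size and sign of $a$.

\section{Closing comments}

Two of our restrictions cannot be removed. The first is \eqref{nc} in Theorem
\ref{T4}. If $v$ vanishes in $(0,T]$, the lowest Dirichlet eigenvalue of
$-d^2/dt^2-q$ on $(0,T)$ is a number $-\gamma\le0$. Under the monotone force
$k=\gamma x$, the Heisenberg position at time $T$ is a nonzero multiple of the
position at time $0$. Smooth compactly supported data then have compact support
again at time $T$.

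The second is the radial symmetry of $w$ in Theorem \ref{T1} when $d\ge2$. Take
$w=|y_1|$, $U=\gamma(x_1+x_2)^2$ and $c=0$, with initial state supported where
$y_1>0>y_1+y_2$. For fixed $s$ and large $\gamma$, the right side of \eqref{lap}
is negative near $\theta=0$.

Theorem \ref{T4} does not contain the results of \cite{EKPV,CF}. They allow
certain bounded potentials that are complex or discontinuous, and solutions that
are only in $L^2$. We allow quadratic growth, but we need a real $C^1$ potential
and finite energy. We make no claim at the endpoint $2\alpha\beta=b$, where
\cite{EKPV,FS} construct nonzero solutions for suitable potentials. We also do not
know whether \eqref{long} holds for convex functions that are not radial when
$d\ge2$.

\end{document}
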